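# A short proof that colluding-server PIR attains capacity with optimal sub-packetization over small fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhang proved that the capacity of $T$-private information retrieval, with $N$ replicated servers and $M$ records, is attained over every field of size $q\ge N$ with the optimal sub-packetization $dn^{M-1}$, where $d=\gcd(N,T)$ and $n=N/d$. We give a one-page proof. Each downloaded symbol is labelled by a word in $\mathbb Z_n^{M-1}$, and the sum of the letters selects its server. Varying one letter then produces exactly the group of symbols needed to cancel interference. The proof needs no recurrence, case distinction or locator matrix.

## 1. The theorem and earlier work

Each of $N$ servers stores the same $M$ independent uniform records $W_1,\dots,W_M\in\mathbb F_q^L$, written as row vectors. The number $L$ is the *sub-packetization*. A user who wants $W_\theta$ sends random queries that are independent of the records. In a *linear* scheme, the query to server $j$ specifies a fixed number of linear forms in the records, and the answer $Y_j$ lists their values. A *$T$-PIR scheme* satisfies two conditions.

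- **Correctness.** The user always recovers $W_\theta$.
- **Privacy.** The joint distribution of the queries to any $T$ servers does not depend on $\theta$.

Answers are functions of queries and records. Privacy therefore implies that the whole view of at most $T$ servers (queries, answers and records) is independent of $\theta$.

The *rate* is $L/\sum_jH(Y_j)$, with entropy in base $q$. Sun and Jafar [1] showed that the capacity, meaning the largest possible rate, is
$$C=\frac{1-T/N}{1-(T/N)^M}.$$
Throughout, $M\ge2$, $1\le T<N$, $[m]=\{1,\dots,m\}$, and
$$d=\gcd(N,T),\qquad n=N/d,\qquad t=T/d .$$

> **Theorem** (Xu and Zhang [3]). For every prime power $q\ge N$ there is a linear $T$-PIR scheme over $\mathbb F_q$ with rate $C$ and sub-packetization $L=dn^{M-1}$.

### Earlier results

The scheme of [1] has $L=N^M$. Zhang and Xu [2] proved that linear schemes of rate $C$ need $L\ge dn^{M-1}$, and attained this bound over fields whose size in general grows exponentially with $M$. Xu and Zhang [3] reduced the field size to $q\ge N$.

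Xu, Zhang and Zhang [4] weakened the requirement to $q^\mu\ge N$, where $\mu=\min(t,n-t)^{M-2}$, by inserting array codes into the scheme of [2]. Further explicit small-field schemes appear in [5, 6]. D'Oliveira and El Rouayheb [7] gave a recursive construction with $L=N^{M-1}$ over sufficiently large fields. Allowing the answer length to vary with the query gives a different sub-packetization problem [8, 10].

### What is new

The contribution is a simpler proof. The main difficulty is to distribute the requested sums among the servers, because at $L=dn^{M-1}$ they cannot be divided equally. The proof in [3] does this in four steps:

1. It splits the servers into two classes and derives a coupled integer recurrence for their multiplicities $\alpha_i,\beta_i$.
2. It solves the recurrence in nonnegative integers, separately for $N\ge2T$ and $N<2T$, by a computation from [2].
3. It sums these solutions for each class and each case to find $L$.
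4. It builds binary locator matrices with prescribed row and column sums, again in two cases.

The proofs in [2, 4] use the same multiplicities. We replace all four steps by definition (1) below, one short lemma and the binomial theorem. A small variation also balances the answer lengths to within one symbol (Section 4). This comparison is with [2–4]; I have not been able to consult the full texts of [5, 6].

Several ingredients are inherited. Sums over subsets of records, random changes of basis and MDS-coded interference come from [1]. Using many copies of one length-$N$ code comes from [3]. Our labelling was inspired by the modular checksums used for non-colluding servers in [8, 9], and is related to the cyclic shifts in [7]. No result of these papers is used in the proof.

## 2. Proof of the theorem

### Slots

Fix a partition $\mathbb Z_n=A\sqcup B$ with $|B|=t$. A *slot* is a triple $s=(\Lambda,v,j)$ with $\emptyset\ne\Lambda\subseteq[M]$, $j\in[N]$, and
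$$v\in A^{|\Lambda|-1}\times B^{M-|\Lambda|},\qquad v_1+\dots+v_{M-1}\equiv j\pmod n. \tag{1}$$
We call $\Lambda$ its *type* and $j$ its *server*. The slots are public and do not depend on $\theta$.

For each slot $s=(\Lambda,v,j)$, the user sends server $j$ one column vector $x_{k,s}\in\mathbb F_q^L$ for each $k\in\Lambda$. The server returns the symbol
$$y_s=\sum_{k\in\Lambda}W_k\,x_{k,s}.$$

Let $S_k$ be the set of slots whose type contains $k$, and let $D$ be the total number of slots. Each admissible pair $(\Lambda,v)$ gives $d$ slots, so the binomial theorem yields
$$|S_k|=d\sum_{i=1}^M\binom{M-1}{i-1}(n-t)^{i-1}t^{M-i}=dn^{M-1}=L,$$
$$D=d\sum_{i=1}^M\binom Mi(n-t)^{i-1}t^{M-i}=d\,\frac{n^M-t^M}{n-t}=\frac LC.$$

### Lines

**Lemma.** *Fix $\theta$. The slots of type other than $\{\theta\}$ can be partitioned into sets, called lines, with the following properties. Each line has exactly one slot at each server. For some nonempty $\Lambda\subseteq[M]\setminus\{\theta\}$, exactly $T$ of its slots have type $\Lambda$, and the others have type $\Lambda\cup\{\theta\}$.*

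*Proof.* The types other than $\{\theta\}$ fall into pairs $\Lambda,\ \Lambda\cup\{\theta\}$. Fix a pair and put $i=|\Lambda|$, so $1\le i\le M-1$. By (1), the words of these two types together form
$$A^{i-1}\times\mathbb Z_n\times B^{M-1-i},$$
and the type is $\Lambda$ exactly when $v_i\in B$. Form a line by fixing every letter except $v_i$. For each server $j$, the congruence in (1) determines $v_i$ uniquely. As $j$ runs through $[N]$, this letter takes each value in $\mathbb Z_n$ exactly $d$ times. It therefore lies in $B$ exactly $dt=T$ times. ∎

In particular, for $k\ne\theta$ the set $S_k$ is a disjoint union of $L/N$ lines.

### Queries

Since $q\ge N$, there are column vectors $g_1,\dots,g_N\in\mathbb F_q^T$ of which any $T$ form a basis. Take $g_j=(1,a_j,\dots,a_j^{T-1})^{\mathsf T}$ with distinct $a_j\in\mathbb F_q$.

A *random frame* with $r$ columns is a uniformly random $L\times r$ matrix of rank $r$. The user draws $M$ independent random frames $R_1,\dots,R_M$ as follows.

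- The frame $R_\theta$ has $L$ columns. These are the vectors $x_{\theta,s}$ for $s\in S_\theta$.
- For $k\ne\theta$, the frame $R_k$ has $TL/N$ columns. Cut it into $L\times T$ blocks $R_{k,\ell}$, one for each line $\ell\subseteq S_k$. For the slot $s$ of $\ell$ at server $j$, put
$$x_{k,s}=R_{k,\ell}\,g_j .$$

### Correctness

Consider a line $\ell$ with types $\Lambda$ and $\Lambda\cup\{\theta\}$, and put $z=\sum_{k\in\Lambda}W_kR_{k,\ell}\in\mathbb F_q^T$. Its slot $s$ at server $j$ returns
$$y_s=\begin{cases}z\,g_j&\text{if $s$ has type }\Lambda,\\ z\,g_j+W_\theta\, x_{\theta,s}&\text{if $s$ has type }\Lambda\cup\{\theta\}.\end{cases}$$
The $T$ symbols of the first kind determine $z$. Subtracting $zg_j$ from the others gives $W_\theta x_{\theta,s}$. Slots of type $\{\theta\}$ give $W_\theta x_{\theta,s}$ directly. The user thus learns $W_\theta R_\theta$, and $R_\theta$ is invertible.

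### Privacy

Fix a set $\Gamma$ of $T$ servers. Let $X_k$ be the matrix of all vectors $x_{k,s}$ sent to them, listed in a fixed public order of the slots. Its size does not depend on $\theta$. We claim that every $X_k$ is a random frame.

The matrix $X_\theta$ is a fixed selection of columns of $R_\theta$. It is a random frame because all independent tuples of a given length have the same number of extensions to a basis.

For $k\ne\theta$, up to a fixed permutation of columns,
$$X_k=R_k\,\operatorname{diag}(G_\Gamma,\dots,G_\Gamma),\qquad G_\Gamma=(g_j)_{j\in\Gamma}.$$
The matrix $G_\Gamma$ is invertible, and right multiplication by an invertible matrix permutes the matrices of full column rank. So $X_k$ is also a random frame.

Whatever $\theta$ is, the coalition receives $M$ independent random frames of fixed sizes. This proves privacy.

### Rate

By the preceding argument, for each $k$ the vectors $x_{k,s}$ sent to one server are linearly independent. Since every type is nonempty, the linear forms evaluated by that server are linearly independent too. Its answer is therefore uniform. Hence $\sum_jH(Y_j)=D$, and the rate is $L/D=C$. This completes the proof of the theorem. ∎

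## 3. Example

Take $M=N=3$, $T=2$, $B=\{0,1\}$ and $A=\{2\}$. The table lists the type and word of every slot. Its first five rows are the lines for $\theta=1$, with $*$ marking the letter that varies.

| Line | Server 1 | Server 2 | Server 3 |
|---|---|---|---|
| $\Lambda=\{2\},\ {*}0$ | $\{2\},10$ | $\{1,2\},20$ | $\{2\},00$ |
| $\Lambda=\{2\},\ {*}1$ | $\{2\},01$ | $\{2\},11$ | $\{1,2\},21$ |
| $\Lambda=\{3\},\ {*}0$ | $\{3\},10$ | $\{1,3\},20$ | $\{3\},00$ |
| $\Lambda=\{3\},\ {*}1$ | $\{3\},01$ | $\{3\},11$ | $\{1,3\},21$ |
| $\Lambda=\{2,3\},\ 2{*}$ | $\{1,2,3\},22$ | $\{2,3\},20$ | $\{2,3\},21$ |
| On no line | $\{1\},01$ and $\{1\},10$ | $\{1\},11$ | $\{1\},00$ |

There are 19 slots and each record occurs in 9 of them, giving rate $9/19=C$.

## 4. Two variations

Neither variation is needed for the theorem.

**Balanced answers.** *The answer lengths of any two servers can be made to differ by at most one.* In [3], the two classes of servers differ by $|\alpha_1-\beta_1|=\min(t,n-t)^{M-2}$.

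*Proof.* Take $B=\{0,\dots,t-1\}$ and replace the sum in (1) by $\sum_r t^{r-1}v_r$. Its coefficients are units modulo $n$, so Section 2 applies unchanged. Each line contributes one symbol at every server. The remaining slots have type $\{\theta\}$ and words in $B^{M-1}$. By base-$t$ expansion, the weighted sums of these words are the consecutive integers $0,\dots,t^{M-1}-1$, each occurring once. Every server therefore has $\lfloor t^{M-1}/n\rfloor$ or $\lceil t^{M-1}/n\rceil$ such slots. ∎

**The field size of [4].** *The theorem holds whenever $q^\mu\ge N$, where $\mu=\min(t,n-t)^{M-2}$.*

*Proof.* We use Rado's theorem [11]: a finite family of sets of vectors has linearly independent representatives if, for every $p$, any $p$ of the sets together span dimension at least $p$.

For each pair $\Lambda,\Lambda\cup\{\theta\}$, merge its $h=(n-t)^{|\Lambda|-1}t^{M-1-|\Lambda|}\ge\mu$ lines into one group. Choose Vandermonde vectors $g_j$ over $\mathbb F_{q^h}$, and regard $U_j=\mathbb F_{q^h}g_j$ as a subspace of $\mathbb F_q^{Th}$. Any $e$ of these subspaces span dimension $h\min(e,T)$. Any $e$ servers hold at most that many slots of type $\Lambda$.

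By Rado's theorem, the $Th$ slots of type $\Lambda$ can be given vectors $g_s$ forming a basis, with $g_s\in U_j$ when $s$ is at server $j$. Give the other slots of the group vectors that complete a basis of $U_j$ at each server $j$.

For $k\in\Lambda$, use one $L\times Th$ block $R_{k,\Lambda}$ of $R_k$ for this group, and set $x_{k,s}=R_{k,\Lambda}g_s$. The vectors $g_s$ of type $\Lambda$ form a basis, and so do those at any $T$ servers. These are the only properties used in the correctness, privacy and rate arguments. ∎

## Appendix. Optimality of the sub-packetization

The paper [3] quotes the matching lower bound from [2]. We include a proof for completeness, following the converse of [1] and the equality analysis of [2]. Section 2 does not use it.

**Proposition** ([2]). *A linear $T$-PIR scheme that downloads $D$ symbols has $L/D\le C$. If equality holds, then $dn^{M-1}$ divides $L$.*

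*Proof.* Put $\rho=T/N$, $c_0=0$ and $c_{m+1}=L+\rho c_m$, so that $c_M=L/C$. For $J\subseteq[N]$, let $r_m(J)$ be the rank of the map from $(W_1,\dots,W_m)$ to the answers of the servers in $J$, with the other records set to zero. It is a function of the queries to $J$. Write $r_m=r_m([N])$, and let $\bar r_m$ be the average of $r_m(\Gamma)$ over all $T$-sets $\Gamma$. We need three facts.

(a) If $\theta=m$, then $r_m=L+r_{m-1}$. Indeed, correctness forces $W_m=0$ on the kernel of the map.

(b) By privacy, the distribution of $r_m(\Gamma)$ for a $T$-set $\Gamma$ does not depend on $\theta$.

(c) We have $\rho r_m\le\bar r_m\le r_m$. If $\rho r_m=\bar r_m$, then $r_m(J)=\sum_{j\in J}r_m(\{j\})$ for all $J$.

To prove (c), fix the queries and add the servers in uniformly random order. By submodularity of rank, the expected increments satisfy $\delta_1\ge\dots\ge\delta_N\ge0$. The first $T$ sum to $\bar r_m$ and all $N$ sum to $r_m$, which gives both inequalities. Since $T<N$, the equality $\rho r_m=\bar r_m$ forces all the $\delta_i$ to be equal. Then $r_m=N\delta_1=\sum_jr_m(\{j\})$, so the servers' spaces of linear forms are in direct sum.

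Let $E_m$ denote expectation when $\theta=m$. For $1\le m<M$, the three facts give
$$E_{m+1}r_{m+1}=L+E_{m+1}r_m\ \ge\ L+E_{m+1}\bar r_m=L+E_m\bar r_m\ \ge\ L+\rho E_mr_m .$$
Since $E_1r_1=L$, we obtain $D\ge E_Mr_M\ge c_M$. This is the first assertion.

Now suppose $D=c_M$. Every inequality used is then an equality with probability one. In particular, $r_M=c_M$ whenever $\theta=M$. We descend on $m$. Let $1\le m<M$, and assume that $r_{m+1}=c_{m+1}$ whenever $\theta=m+1$.

When $\theta=m+1$, every $T$-set satisfies $r_m(\Gamma)=r_m=c_{m+1}-L=\rho c_m$. By (b), $r_m(\Gamma)=\rho c_m$ also when $\theta=m$. In that case $\bar r_m=\rho r_m$, so $r_m=c_m$, which continues the descent. Moreover, by (c), the $N$ integers $r_m(\{j\})$ sum to $c_m$, and any $T$ of them have the same sum. They are therefore equal, and $c_m/N$ is an integer.

It follows that both $c_1/N=L/N$ and
$$\frac{c_{M-1}-c_{M-2}}{N}=\frac LN\Big(\frac tn\Big)^{M-2}$$
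are integers. Since $\gcd(t,n)=1$, the number $Nn^{M-2}=dn^{M-1}$ divides $L$. ∎
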